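\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Zh}{\widehat Z}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\pcap}{cap}
\DeclareMathOperator{\ecap}{Cap}

\begin{document}

\title[A Wiener criterion for obstacle problems]{A Wiener criterion for obstacle problems to porous medium type equations in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

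\begin{abstract}
We study the boundary points of an open set in $\R^{n+1}$ at which signed solutions to obstacle problems modelled on $\partial_t(|u|^{q-1}u)=\Delta u$ attain their boundary values. The coefficients are measurable, and the obstacle need not be continuous. A thermal capacity condition is necessary and sufficient in arbitrary domains if $1\le q<\frac n{n-2}$, in expanding domains if $0<q<\frac n{n-2}$, in shrinking domains if $q\ge1$, and in cylinders for all $q>0$. These ranges are optimal, and outside them no subadditive capacity test can characterize regular points.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, $q\in(0,\infty)$ and $\beta(u):=|u|^{q-1}u$. In an open set $D\subset\R^{n+1}$ we study signed solutions to the obstacle problem
\begin{equation}\label{pde}
\left\{\begin{array}{rl}
\partial_t\beta(u)-\Div\A(x,t,\beta(u),\nabla u)=0&\text{in }D,\\
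u\ge\psi&\text{in }D,\\
u=g&\text{on }\partial D,
\end{array}\right.
\end{equation}
where $\A$ is a Carath\'eodory function such that, for some $C_o,C_1>0$,
\begin{equation}\label{structure}
\A(x,t,v,\xi)\cdot\xi\ge C_o|\xi|^2,\qquad|\A(x,t,v,\xi)|\le C_1|\xi|.
\end{equation}
The prototype $\partial_t\beta(u)=\Delta u$ is degenerate for $q<1$ and singular for $q>1$.

Moring and Sch\"atzler \cite[Theorem 1.1]{MS} proved continuity up to the parabolic boundary under three hypotheses: $D$ is a cylinder $\Omega_T=\Omega\times(0,T)$, the complement of $\Omega$ has uniformly positive measure density, and $\psi$ is continuous. Our aim is to remove all three.

For the heat equation, regular points were characterized by Evans and Gariepy \cite{EG}. Lanconelli \cite{La} used a double series to describe the points that are regular for all linear equations in divergence form; see \cite{JKL} for a recent refinement. For degenerate equations of porous medium type in cylinders, conditions of Wiener type go back to Ziemer \cite{Z1}. For the degenerate prototype with positive data, Bj\"orn, Bj\"orn, Gianazza and Siljander \cite{BBGS} gave a barrier characterization and showed that the elliptic Wiener criterion decides regularity in cylinders. Sufficient geometric conditions for nonnegative solutions in non-cylindrical domains are due to Abdulla \cite{Ab}.

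Recently, Avelin and Parviainen \cite{AP} found a Wiener criterion in arbitrary domains for the parabolic $p$-Laplace equation. They use the comparison principle and the fact that constants can be added to solutions. Neither is available for \eqref{pde}. Wiener conditions for irregular obstacles were studied by Mosco \cite{Mo} in the elliptic case, and in \cite{BM,Z2} for $q=1$.

To formulate the criterion, let $E\subset\R^{n+1}$, $z_o=(x_o,t_o)$, $j\ge1$ and $R\ge1$. We set
\[
E^j:=\{(2^j(x-x_o),4^j(t-t_o)):(x,t)\in E\},\qquad Z_R:=B_R\times[-4,-1),
\]
and $\gamma_j(R):=\pcap(E^j\cap Z_R)$, where $\pcap$ is the variational thermal capacity defined in \eqref{cap}. We call $E$ \emph{thin} at $z_o$ if there is a constant $C$ such that
\begin{equation}\label{thin}
\sum_{j=1}^\infty\gamma_j(R)\le e^{CR^2}\qquad\text{for all }R\ge1,
\end{equation}
and \emph{thick} otherwise. Thus $E$ is thick if and only if $\sum_{j,R\in\mathbb N}\gamma_j(R)e^{-bR^2}=\infty$ for every $b>0$, which is a condition of Lanconelli's type. It does not involve $q$.

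A point $z_o\in\partial D$ is \emph{regular} if $u(z)\to g(z_o)$ as $D\ni z\to z_o$ for every $\A$, every $g$ that is continuous at $z_o$, every $\psi$ with $\limsup_{z\to z_o}\psi\le g(z_o)$, and every solution $u$ near $z_o$ in the sense of Definition~\ref{def:sol}. Since $u\ge\psi$, the condition on $\psi$ cannot be weakened.

We call $D$ \emph{expanding} (\emph{shrinking}) if, within some cylinder $Q_{r_o}(z_o)$ centered at $z_o$, its time slices are nondecreasing (nonincreasing) for $t<t_o$. It is \emph{cylindrical} if both hold. With $q_*:=\frac n{n-2}$, and $q_*:=\infty$ if $n=2$, we consider the cases
\begin{equation}\label{ranges}
\begin{array}{ll}
D\text{ arbitrary}&\text{and }\ 1\le q<q_*,\\
D\text{ expanding}&\text{and }\ 0<q<q_*,\\
D\text{ shrinking}&\text{and }\ 1\le q<\infty,\\
D\text{ cylindrical}&\text{and }\ 0<q<\infty.
\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
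Let $z_o\in\partial D$. In each of the cases \eqref{ranges}, the following are equivalent:
\begin{enumerate}
\item[(a)] $z_o$ is regular;
\item[(b)] $E:=\R^{n+1}\setminus D$ is thick at $z_o$.
\end{enumerate}
If $q\ne1$, they are also equivalent to:
\begin{enumerate}
\item[(c)] every solution near $z_o$ to the obstacle free prototype equation with constant boundary values attains them at $z_o$.
\end{enumerate}
Moreover, assume (b), let $u$ be a solution in $Q_{r_o}(z_o)$ with $|u|,|g(z_o)|\le M$, and suppose that $|g-g(z_o)|\le\omega_o(r)$ and $\psi\le g(z_o)+\omega_o(r)$ in $Q_r(z_o)$ for $r\le r_o$, where $\omega_o(0+)=0$. Then
\[
|u-g(z_o)|\le\omega(r)\qquad\text{in }D\cap Q_r(z_o),\quad r\le r_o.
\]
The modulus of continuity $\omega$ is determined by $n,q,C_o,C_1,M,r_o,\omega_o$ and any family of numbers $0\le\underline\gamma_j(R)\le\gamma_j(R)$ that violates \eqref{thin} for every $C$.
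\end{theorem}

The implication from (a) to (b) holds for all $q$ and $D$. For the converse, none of the ranges in \eqref{ranges} can be enlarged.

\begin{theorem}\label{thm:sharp}
Let $q<1$, respectively $q\ge q_*$. There are shrinking, respectively expanding, open sets $D_1,D_2$ such that the origin is an irregular boundary point of both, the complement of $D_1$ is thick at the origin, and the origin is a regular boundary point of $D_1\cap D_2$.
\end{theorem}

For these $q$, the complements that produce irregular points are therefore not closed under finite unions. In particular, regularity is not equivalent to the divergence of any series of subadditive set functions of the complement.

The same method treats discontinuous and thin obstacles at interior points.

\begin{theorem}\label{thm:int}
Let $z_o\in D$ and $\bar\psi:=\limsup_{z\to z_o}\psi<\infty$, and consider the condition
\begin{equation}\label{mosco}
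\{\psi>k\}\text{ is thick at }z_o\text{ for every }k<\bar\psi.
\end{equation}
It implies that every solution near $z_o$ has a limit at $z_o$, provided that $1\le q<q_*$, or that $\psi$ is, up to adding a function continuous at $z_o$, nonincreasing in time if $q<1$ and nondecreasing in time if $q\ge q_*$. Conversely, for any $q$, if $\bar\psi\ne0$ and \eqref{mosco} fails, then for some $\A$ there is a solution near $z_o$ without a limit at $z_o$.
\end{theorem}

Finally, we return to the setting of \cite{MS}. Let $\Omega$ be bounded and open, $S_T=\partial\Omega\times(0,T)$, $g\in L^2(0,T;H^1(\Omega))\cap C(\Omega_T\cup\overline{S_T})$ and $g_o\in C(\overline\Omega)$. The data are imposed by
\begin{equation}\label{data}
u-g\in L^2(0,T;H^1_0(\Omega)),\qquad\lim_{h\downarrow0}\fint_0^h\!\int_\Omega|u-g_o|^{q+1}\,dx\,dt=0.
\end{equation}

\begin{corollary}\label{cor}
Let $0<q<\infty$ and let $u$ be a solution inside $\Omega_T$ satisfying \eqref{data}. Let $z_o$ be a point of the parabolic boundary, where the two data agree if $z_o$ is a corner. Assume that $\limsup_{z\to z_o}\psi$ does not exceed the datum at $z_o$. If $t_o=0$, or if $x_o$ satisfies the Wiener condition for the Laplacian, then $u$ attains the datum at $z_o$, with a modulus as in Theorem~\ref{thm:main}.
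\end{corollary}

Time independent harmonic functions show that the Wiener condition is needed here.

\subsection{Strategy}
As in \cite{MS}, truncation reduces the problem to a supersolution $u$ with $u\ge k$ on $E$, and we distinguish between the cases away from zero and near zero. Suppose that $\ell:=\liminf_{z\to z_o}u<k$. If $\ell\ne0$, the equation is uniformly parabolic near the level $\ell$, and the weak Harnack inequality shows that $E$ is thin.

The difficulty is to exclude $\ell=0<k$. Consider the scales on which $\inf u\approx-\eps$. A linear argument at best bounds their total contribution to \eqref{thin} by a constant, which cannot be summed over $\eps=2^{-l}$. We gain a power of $\eps$ from two estimates. The first shows that the flux of $u$ through a level is almost independent of the level, so that the full height $k$ on $E$ is felt at the level $-\eps$. The second shows that a single scale with capacity above a power of $\eps$ makes $u$ positive near $z_o$.

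\subsection{On the notion of solution}
For rough obstacles and domains, the variational inequality used in \cite{MS} may have too few comparison maps. We therefore take as our definition the truncation properties that are derived in \cite[Section 2.3]{MS}. By Lemma~\ref{lem:cyl}, this includes the bounded weak solutions of \cite{MS} in arbitrary cylinders. It also includes solutions that are continuous in $\overline D$. Since the modulus in Theorem~\ref{thm:main} is uniform, the estimate passes to limits of such solutions. Boundary values and obstacles are understood slice by slice, so that a set contained in a single time slice is invisible.

\subsection{Novelty and significance}
To our knowledge, no Wiener criterion in arbitrary space-time domains was known for the fast diffusion equation, even for the obstacle free prototype. Theorem~\ref{thm:main} provides one in the whole supercritical range, for signed solutions and measurable coefficients. The linear case $q=1$ is essentially Lanconelli's theorem. Theorem~\ref{thm:sharp} determines exactly how far such a criterion extends, including the endpoint $q=q_*$. Corollary~\ref{cor} and Theorem~\ref{thm:int} contain \cite[Theorem 1.1]{MS}, see Remark~\ref{rem:MS}.

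We do not characterize regular points outside \eqref{ranges}, where any criterion must be of a different nature. We also leave open the necessity of \eqref{mosco} when $\bar\psi=0$.

\section{Definition and some properties of solutions}

\subsection{Notation}
We write $Q_r(z_o):=B_r(x_o)\times(t_o-r^2,t_o+r^2)$ and $\Zh_R:=B_{2R}\times(-8,-\frac12)$, and we denote the time slices of a set $E$ by $E_t$. From now on $z_o=0$ and $R\ge1$. Unless stated otherwise, constants depend only on $n,q,C_o,C_1$.

Let $\ecap$ be the Sobolev capacity associated with $\|\cdot\|^2_{H^1(\R^n)}$. A set $E$ is \emph{negligible} if $\ecap(E_t)=0$ for a.e.\ $t$. Functions with spatial gradient in $L^2_{\rm loc}$ are taken quasicontinuous in $x$ for a.e.\ $t$. Inequalities, extrema and limits of such functions and of obstacles are understood up to negligible sets. For the former, on open sets, this is the same as the a.e.\ sense.

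\subsection{Capacity}
For a bounded set $K\subset\R^{n+1}$ we define
\begin{equation}\label{cap}
\pcap(K):=\inf\big\{\|\phi\|_2^2+\|\nabla\phi\|_2^2+\|G\|_2^2+\|\lambda\|\big\}.
\end{equation}
The infimum is taken over compactly supported functions $\phi\ge0$, vector fields $G$ and signed measures $\lambda$ such that $\partial_t\phi=\Div G+\lambda$ and $\phi\ge1$ on $K$. Here $\|\lambda\|$ is the total variation. This is a variant of Pierre's description of thermal capacity \cite{Pi}; we only use the definition.

For bounded $\Sigma\subset\R^n$ and $s>0$ we have
\begin{equation}\label{capcyl}
\pcap(\Sigma\times[-4,-1))\approx\ecap(\Sigma),\qquad\ecap(s\Sigma)\le\max\{s^n,s^{n-2}\}\ecap(\Sigma).
\end{equation}
Indeed, the lower bound for $\pcap$ follows by slicing. For the upper bound take $\phi=v(x)^2\chi(t)$ with $0\le v\le1$, $G=0$ and $\lambda=v^2\chi'$.

In particular $\gamma_j(R)\le CR^n$, so that thickness is a local property. For $E=\Sigma\times\R$, \eqref{capcyl} gives $\sum_j\gamma_j(R)\le CR^n(1+\log R+\sum_j\gamma_j(1))$. Hence $\Sigma\times\R$ is thick if and only if $\sum_j\ecap(2^j\Sigma\cap B_1)=\infty$. This is the Wiener condition for the Laplacian.

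\subsection{Definition of solutions}
A \emph{supersolution} is a bounded function $u$ with $\nabla u\in L^2_{\rm loc}$ such that $\partial_t\beta(u)-\Div\ba\ge0$ in distributions, where $\ba=\A(x,t,\beta(u),\nabla u)$. Subsolutions satisfy the reverse inequality. No continuity in time is required.

Our estimates only use that $\ba\cdot\nabla u\ge C_o|\nabla u|^2$ and $|\ba|\le C_1|\nabla u|$. With a suitably changed vector field, the negative of a subsolution is a supersolution, and the scaling
\begin{equation}\label{scaling}
u\mapsto h^{-1}u(\rho x,h^{q-1}\rho^2t)
\end{equation}
preserves supersolutions together with $C_o,C_1$. Multiplying $u$ by a positive constant only changes $C_o,C_1$.

\begin{definition}\label{def:sol}
Let $U$ be open and $\psi\colon D\to[-\infty,\infty)$. A supersolution $u\ge\psi$ in $D\cap U$ is a \emph{solution} to \eqref{pde} in $U$ if the following hold for all open $V\subset U$.
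\begin{enumerate}
\item If $k<\inf_{V\cap\partial D}g$, then $\min\{u,k\}$ extends to a supersolution in $V$ that equals $k$ on $V\setminus D$.
\item If $k>\sup_{V\cap\partial D}g$ and $k>\sup_{V\cap D}\psi$, then $\max\{u,k\}$ extends to a subsolution in $V$ that equals $k$ on $V\setminus D$.
\end{enumerate}
For $U=D$ no boundary values are involved, and we speak of a solution \emph{inside} $D$.
\end{definition}

\subsection{Truncation of solutions}
We first recall a standard chain rule.

\begin{lemma}\label{lem:chain}
Let $u$ be bounded, $\nabla u,\ba\in L^2_{\rm loc}$ and $\partial_t\beta(u)-\Div\ba\ge b\in L^\infty_{\rm loc}$. Let $f\ge0$ be Lipschitz and nonincreasing on an interval containing the range of $u$, and let $F'=f\beta'$. Then
\[
\partial_tF(u)-\Div(f(u)\ba)\ge|f'(u)|\,\ba\cdot\nabla u+bf(u).
\]
\end{lemma}

\begin{proof}
Average the inequality over $(t-h,t)$ and test it with $f(u)\varphi$, where $0\le\varphi\in C_0^\infty$. Use $(\beta(s)-\beta(s'))f(s)\le F(s)-F(s')$, move the difference quotient to $\varphi$, and let $h\downarrow0$.
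\end{proof}

Letting $f\uparrow\mathbf 1_{(-\infty,k)}$ shows that $\min\{u,k\}$ is a supersolution if $u$ is. Next, let $u$ be a supersolution, $k(t)>0$ smooth, $z=u/k$, and $\zeta(x)$ a Lipschitz cutoff function. If $f'<0$ wherever $f>0$, the lemma and Young's inequality give
\begin{equation}\label{energy}
\begin{split}
\frac d{dt}\int F(z)\zeta^2\ge{}&k^{1-q}\int\Big(c|f'(z)||\nabla z|^2\zeta^2-C\frac{f(z)^2}{|f'(z)|}|\nabla\zeta|^2\Big)\\
&-q\frac{k'}k\int\beta(z)f(z)\zeta^2
\end{split}
\end{equation}
in distributions. The quotient is zero where $f=0$, and $c,C$ do not depend on $f$. If $\zeta$ depends on time, the term $\int F(z)\partial_t\zeta^2$ is added on the right. We may integrate \eqref{energy} between \emph{Lebesgue times}, that is, Lebesgue points of $t\mapsto u(\cdot,t)\in L^1_{\rm loc}$.

For $\psi\in C(\overline{\Omega_T})$, \cite[Lemma 2.4]{MS} states that a weak solution $u$ in the sense of that paper has the following properties: $\min\{u,k\}$ is a supersolution for all $k$, and $\max\{u,k\}$ is a subsolution in every subcylinder in which $\psi\le k$. Thus, if bounded, it is a solution inside $\Omega_T$. The extension across the boundary needs no assumption on $\Omega$.

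\begin{lemma}\label{lem:cyl}
Let $u$ be a solution inside $\Omega_T$ that satisfies \eqref{data}. Then (1) and (2) in Definition~\ref{def:sol} hold for all open $V\subset\R^{n+1}$, with the extrema of $g$ replaced by those of the lateral and initial data in $V$.
\end{lemma}

\begin{proof}
We prove (1); the proof of (2) is the same. Let $0\le\varphi\in C_0^\infty(V)$. We have $\varphi(k-u)_+\le\varphi(k-g)_++\varphi|u-g|$, and the first term on the right vanishes near $\partial\Omega$. Hence $\varphi(k-u)_+\in L^2(0,T;H^1_0(\Omega))$. Its zero extension lies in $L^2(\R;H^1(\R^n))$ and vanishes outside $\Omega_T$ up to a negligible set.

If $f=0$ on $[k,\infty)$ and $\varphi$ vanishes near $t=0$ and $t=T$, then $f(u)\varphi$ is still a valid test function in the proof of Lemma~\ref{lem:chain}. Letting $f\uparrow\mathbf 1_{(-\infty,k)}$, we obtain
\[
\iint_{\Omega_T}(\beta(k)-\beta(u))_+\partial_t\varphi+\mathbf 1_{\{u<k\}}\ba\cdot\nabla\varphi\ge0.
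\]
For general $\varphi$ we multiply by a cutoff function in time. The additional term near $T$ is nonpositive, and the one near $0$ tends to zero by \eqref{data}.
\end{proof}

\section{Auxiliary results}

\subsection{Tools for the case away from zero}
We use the weak Harnack inequality \cite{Tr}, \cite[Chapter VI]{Lie}. If $q=1$, $p=1+\frac1n$ and $z\ge0$ is a supersolution in $B_{4\rho}\times(-\rho^2,4\rho^2)$, then
\begin{equation}\label{WH}
\Big(\fint_0^{\rho^2}\!\!\fint_{B_\rho}z^p\Big)^{1/p}\le C\inf_{B_{2\rho}\times(2\rho^2,3\rho^2)}z.
\end{equation}

\begin{lemma}\label{lem:harnack}
Let $J$ be a compact interval, with $0\notin J$ if $q\ne1$, and let $m<k$ lie in $J$. If $u\ge m$ is a supersolution in $Q_{16R}$ and $w:=\min\{u,k\}-m$, then
\[
\iint_{\Zh_R}(w+|\nabla w|)\le e^{CR^2}\Big(\inf_{Q_{1/2}}u-m\Big),
\]
where $C$ also depends on $J$.
\end{lemma}

\begin{proof}
Since $\beta$ is bi-Lipschitz on $J$, the function $z:=\beta(m+w)-\beta(m)\approx w$ is a supersolution of an equation with $q=1$. Any point of $Z':=B_{4R}\times(-9,-\frac38)$ can be joined to any point of $Q_{1/2}$ by a chain of at most $CR^2$ cylinders as in \eqref{WH} with $\rho\approx1/R$. Hence $\|z\|_{L^p(Z')}\le e^{CR^2}\inf_{Q_{1/2}}z$. For $\eta>0$, \eqref{energy} with $f(s)=(s+\eta)^{-1/n}$ gives
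\[
\iint_{\Zh_R}(z+\eta)^{-p}|\nabla z|^2\le C\iint_{Z'}(z+\eta)^{2-p}.
\]
H\"older's inequality and $\eta\downarrow0$ yield $\iint_{\Zh_R}|\nabla z|\le CR^n\|z\|_{L^p(Z')}$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $\beta$ be Lipschitz on $[m,k]$ and let $u$ be a supersolution in $\Zh_R$ with $m\le u\le k$. Then
\[
\pcap(\{u=k\}\cap Z_R)\le CI,\qquad I:=\iint_{\Zh_R}(u-m+|\nabla u|).
\]
Here $C$ also depends on upper bounds for $k-m$ and the Lipschitz constant, and on a lower bound for $\int_m^k(k-s)\,d\beta(s)$.
\end{lemma}

\begin{proof}
Let $f(s)=k-s$ and $F(s)=\int_m^sf\,d\beta$. Let $\zeta$ be a cutoff function in $\Zh_R$ with $\zeta=1$ on $Z_R$. By Lemma~\ref{lem:chain}, $\mu:=\partial_tF(u)-\Div(f(u)\ba)\ge C_o|\nabla u|^2$, and by its definition $\int\zeta^2d\mu\le CI$. Moreover,
\[
\partial_t(F(u)\zeta^2)=\Div(\zeta^2f(u)\ba)+\big[\zeta^2\mu+F(u)\partial_t\zeta^2-f(u)\ba\cdot\nabla\zeta^2\big].
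\]
Thus for $\phi=F(u)\zeta^2/F(k)$ each term in \eqref{cap} is at most $CI$.
\end{proof}

The next statement is De Giorgi's lemma.

\begin{lemma}\label{lem:DG}
Let $k'<k$ with $0\notin[k',k]$, and let $u\ge-M$ be a supersolution in $B_\rho\times(-\rho^2,0)$. There is $\nu_o>0$, depending also on $k,k',M$, such that $|\{u<k\}|\le\nu_o\rho^{n+2}$ implies $u\ge k'$ in $B_{\rho/2}\times(-\rho^2/4,0)$.
\end{lemma}

\begin{proof}
Let $\rho=1$. For $h\in[k',k]$ and $-M\le s\le h$ we have $\int_s^h(h-\sigma)\,d\beta(\sigma)\approx(h-s)^2$. So \eqref{energy} with $f(s)=(h-s)_+$ is the usual linear energy estimate for $(h-u)_+$. We combine it with the Sobolev inequality
\begin{equation}\label{sobolev}
\iint|v|^{2+4/n}\le C\|\nabla v\|_2^2\,\sup_t\|v(\cdot,t)\|_2^{4/n}.
\end{equation}
The measures $Y_i$ of $\{u<k'+2^{-i}(k-k')\}$ in the backward cylinders of radius $\frac12+2^{-i-1}$ then satisfy $Y_{i+1}\le C2^{8i}Y_i^{1+2/n}$. Hence $Y_i\to0$ if $Y_0$ is small.
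\end{proof}

\subsection{Tools for the case near zero}
The following lemma carries a bound for the flux from a negative level up to a large positive level $K$.

\begin{lemma}\label{lem:flux}
There is $c_o>0$ with the following property. Let $m\in[-1,-\frac12]$ and $K\ge16$. Let $u\ge m$ be a supersolution in $\Zh_R$ such that $w:=\min\{u,-\frac18\}-m$ satisfies $\iint_{\Zh_R}(w+|\nabla w|)\le I$. Assume that
\[
I\le c_oK^{-nq/2},\qquad\text{or that}\qquad q<q_*\ \text{ and }\ I\le c_o.
\]
Then there is a triple $(\phi,G,\lambda)$ as in \eqref{cap} for the set $\{u\ge K\}\cap Z_R$ with
\[
(K+K^q)\|\phi\|_2^2+K\|\nabla\phi\|_2^2+K^{2q-1}\|G\|_2^2+K^q\|\lambda\|\le CI.
\]
\end{lemma}

\begin{proof}
Let $K_0=-\frac14$, $K_1=-\frac18$ and $K_l=2^l$ for $l\ge2$. Let $f_l$ be $1$ below $K_l$, $0$ above $K_{l+1}$ and affine in between, and put $F_l(s)=\int_m^sf_l\,d\beta$. By Lemma~\ref{lem:chain},
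\begin{equation}\label{mul}
\mu_l:=\partial_tF_l(u)-\Div(f_l(u)\ba)\ge c2^{-l}|\nabla u|^2\mathbf 1_{\{K_l<u<K_{l+1}\}}.
\end{equation}
Choose cutoff functions $0\le\zeta_l\le1$ in $\Zh_R$ with $\zeta_l=1$ on $Z_R\cup\spt\zeta_{l+1}$ and $|\nabla\zeta_l|+|\partial_t\zeta_l|\le C(l+1)^2$. Define
\begin{gather*}
M_l=\int\zeta_l^2\,d\mu_l,\qquad A_l=|\{u>K_l\}\cap\spt\zeta_l|,\\
e_l=l^6(2^l+2^{lq})A_{l-1},\qquad X_l=I+e_1+\dots+e_l.
\end{gather*}
The hypothesis gives $M_0+A_0\le CI$, and hence $X_2\le C_2I$ for a constant $C_2$.

For $l\ge1$ let $H_l=F_l-F_{l-1}$. Then $0\le H_l\le C2^{lq}$, $H_l=0$ below $K_{l-1}$, and $H_l\ge c2^{lq}$ above $K_l$. We have $\partial_t(H_l(u)\zeta_l^2)=\Div G_l+\lambda_l$, where
\begin{gather*}
G_l=\zeta_l^2(f_l-f_{l-1})(u)\ba,\qquad\lambda_l=\zeta_l^2(\mu_l-\mu_{l-1})+b_l,\\
b_l=H_l(u)\partial_t\zeta_l^2-(f_l-f_{l-1})(u)\,\ba\cdot\nabla\zeta_l^2.
\end{gather*}
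By \eqref{mul} and Young's inequality,
\begin{align*}
\|b_l\|_1&\le Cl^22^{lq}A_{l-1}+Cl^2(2^lA_{l-1})^{1/2}(M_l+M_{l-1})^{1/2}\\
&\le\tfrac1{2l^2}(M_l+M_{l-1})+Ce_l.
\end{align*}
Since $\lambda_l$ has total mass zero, $M_l\le M_{l-1}+\|b_l\|_1$. Therefore $M_l\le(1+2l^{-2})M_{l-1}+Ce_l$. The product of these factors converges, and so
\begin{equation}\label{fluxbound}
M_{l-1}+M_l+\|\lambda_l\|+\sup_t\int H_l(u)\zeta_l^2\le CX_l.
\end{equation}

For $v=(1-f_l(u))\zeta_l$, this and \eqref{mul} give $\sup_t\|v(\cdot,t)\|_2^2\le C2^{-lq}X_l$ and $\|\nabla v\|_2^2\le C2^{-l}X_l$. By \eqref{sobolev}, $A_{l+1}\le C2^{-l(1+2q/n)}X_l^{1+2/n}$. Consequently,
\[
X_{l+2}\le C_2I+C\sum_{i=1}^li^62^{-i\theta}X_i^{1+2/n},\qquad\theta:=1+\tfrac{2q}n-\max\{1,q\}.
\]
We have $\theta>0$ precisely when $q<q_*$. In any case, $\sum_{2^i\le K}i^62^{-i\theta}\le CK^q$. Thus, if $c_o$ is small, induction yields $X_l\le2C_2I$ whenever $2^l\le K$.

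Finally, fix $l\ge3$ with $2^{l+1}\le K<2^{l+2}$ and divide the triple $(H_l(u)\zeta_l^2,G_l,\lambda_l)$ by $H_l(K_{l+1})\approx K^q$. Since $|H_l'|\le CK^{q-1}\mathbf 1_{(K_{l-1},K_{l+1})}$, the asserted bounds follow from \eqref{mul}, \eqref{fluxbound} and $e_l\le CI$.
\end{proof}

Next we pass from information on one time slice to a pointwise bound.

\begin{lemma}\label{lem:slice}
There are $\delta,\nu\in(0,1)$ with the following property. Let $h,\rho>0$ and $\tau=\delta h^{q-1}\rho^2$, and let $u\ge-h$ be a supersolution in $B_{2\rho}(y)\times(-4\tau,4\tau)$. If
\begin{equation}\label{slice}
|\{u(\cdot,s)<h\}\cap B_{2\rho}(y)|\le\nu|B_{2\rho}|
\end{equation}
at a Lebesgue time $s\in[-3\tau,-\tau]$, then $u\ge h/4$ in $B_\rho(y)\times(-\tau/2,\tau/2)$.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may take $h=\rho=1$ and $y=0$. For $0\le i\le n$ let $k_i=1-\frac i{2n}$ and $Y_i=\sup_{s<t<\delta}|\{u(\cdot,t)<k_i\}\cap B_{1+k_i}|$. Inequality \eqref{energy} with $f=(k_i-\cdot)_+$ gives $Y_{i+1}\le C(\nu+\delta Y_i)$. With $\nu=\delta^n$ we obtain $Y_n\le C\delta^n$. For small $\delta$, Lemma~\ref{lem:DG} with $k=\frac12$ and $k'=\frac14$ therefore applies in every backward cylinder of radius $\sqrt\delta/2$ with vertex in $B_1\times(-\delta/2,\delta)$.
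\end{proof}

In the singular case we need expansion of positivity with a power dependence on the measure. Step 2 below is a version of the argument in logarithmic time of DiBenedetto, Gianazza and Vespri \cite[Chapter 4]{DGV}; see \cite{Liao} for signed solutions. The power dependence comes from Step 1.

\begin{lemma}\label{lem:exp}
Let $q>1$. There is $N_o>1$ with the following property. Let $\alpha\in(0,\frac12]$ and $0<\eps\le\alpha^{N_o}$, and let $u$ be a supersolution in $Q_{20}$ with $-\eps\le u\le1$. If $|\{u(\cdot,t)>\alpha\}\cap B_1|\ge\alpha$ for a.e.\ $t\in(-\alpha,0)$, then $u\ge\alpha^{N_o}$ in $Q_{\alpha^{N_o}}$.
\end{lemma}

\begin{proof}
Call $(y,\rho,h)$ \emph{good} if $u\ge h$ in $B_\rho(y)\times(-h^{q-1}\rho^2,h^{q-1}\rho^2)$.

\emph{Step 1: there is a good triple with $y\in B_2$ and $\alpha^C\le\rho,h\le1$.}
Let $\tau=\alpha^{N_1}$, where we first choose $N_1$ large and then $N_o$ much larger. For $-2\tau<t<-\tau^2$ define $k(t)$ and $\rho(t)$ by
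\[
k^{q-1}=|t|^{1/2},\qquad|t|=\delta(k/4)^{q-1}\rho^2.
\]
We may assume that $2\tau\le\alpha$, $4\eps\le k\le\alpha$, $(\eps/k)^q\le\tau$ and $\rho\le1$. If \eqref{slice} holds with $h=k/4$ for some $y\in B_2$ at some Lebesgue time in this interval, Lemma~\ref{lem:slice} gives the desired triple. Suppose that it does not.

Put $z=u/k$ and $v=(\min\{z,1\}-\frac14)_+$, and let $\zeta$ be a cutoff function in $B_2$ with $\zeta=1$ on $B_1$. Then $v\zeta$ vanishes on a portion $\nu$ of each ball $B_{2\rho}(y)$, $y\in B_2$. We cover $B_2$ by such balls with bounded overlap, and Poincar\'e's inequality gives
\[
\int v^2\zeta^2\le C|t|^{1/2}\Big(1+\int_{\{z<1\}}|\nabla z|^2\zeta^2\Big).
\]
Let $f(s)=(1-s)_+$, $F(s)=\int_0^sf\,d\beta$ and $Y(t)=\int F(z)\zeta^2$. By considering $z\le\frac12$ and $z>\frac12$ separately, we see that $F(z)\le C(v^2+\beta(z)_+f(z))$. Since $|t|k^{1-q}=|t|^{1/2}$, inequality \eqref{energy} yields
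\[
|t|Y'\ge c\int\big(v^2+\beta(z)_+f(z)\big)\zeta^2-C\sqrt\tau\ge c_1(Y-C\sqrt\tau).
\]
So $|t|^{c_1}(Y-C\sqrt\tau)$ is nondecreasing. By hypothesis, $c\alpha-C\tau\le Y\le C$. Comparing $|t|\approx\tau$ with $|t|\approx\tau^2$ gives $c\alpha-C\sqrt\tau\le C\tau^{c_1}$, which is false for large $N_1$.

\emph{Step 2: there is $c_2\in(0,1)$ such that $(y,2\rho,c_2h)$ is good whenever $(y,\rho,h)$ is good, $y\in B_2$, $\rho\le3$ and $\eps\le c_2h$.}
By \eqref{scaling} we may take $\rho=h=1$ and $y=0$, and work in $B_5\times(-1,1)$. For $\eta\in(0,\frac14)$ define $\Lambda$ by $4\delta(\eta\Lambda)^{q-1}=1$. Put
\[
k=\Lambda|t|^{\frac1{q-1}},\quad z=\frac uk,\quad f(s)=\Big(\frac1{s+2\eta}-\frac1{1+2\eta}\Big)_+,\quad v=\log\frac{1+2\eta}{\min\{z,1\}+2\eta}.
\]
We consider $-\tau<t<-\tau e^{-S}$, where $\tau=\min\{\frac14,\Lambda^{1-q}\}$ and $S=\Lambda^{q-1}/\eta$. If $c_2$ is small in terms of $\eta$, then $\eps/k\le\eta$ and $S(\eps/k)^q\le1$ on this interval. On the range of $z$ we have $f^2\le|f'|$ and $f+|F|\le C/\eta$, where $F(0)=0$. Hence \eqref{energy} gives
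\[
c\int_{B_4}|\nabla v|^2\le C+\Lambda^{q-1}|t|\frac d{dt}\int F(z)\zeta^2.
\]
Averaging with respect to $dt/|t|$, we find a Lebesgue time at which $\int_{B_4}|\nabla v|^2\le C$, with $C$ independent of $\eta$. Since $v=0$ on $B_1$, Poincar\'e's inequality shows that at this time
\[
|\{u<\eta k\}\cap B_4|\le C|\log(3\eta)|^{-2}\le\nu|B_4|,
\]
once $\eta$ is fixed small enough. By the choice of $\Lambda$, Lemma~\ref{lem:slice} applies with $h=\eta k$ and $\rho=2$. As $|t|$ and $k$ are bounded below by constants, the claim follows.

\emph{Step 3.} Starting from Step 1, we apply Step 2 until $\rho\ge3$. This takes at most $C\log(1/\alpha)$ steps, so all levels stay above $\alpha^C$. The lemma follows for large $N_o$.
\end{proof}

\subsection{Capacity estimates near zero}
We call $E$ \emph{admissible} in $Q_r$ if one of the following holds:
\begin{enumerate}
\item[(A1)] $1\le q<q_*$;
\item[(A2)] $q<1$ and $E_t\cap B_r$ is nonincreasing for $-r^2<t<0$;
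\item[(A3)] $q>1$ and $E_t\cap B_r$ is nondecreasing for $-r^2<t<0$.
\end{enumerate}
In each of the cases \eqref{ranges}, the complement of $D$ is admissible.

In the next two propositions, $q\ne1$ and $N\ge1+\frac12|q-1|$ is a fixed integer. Moreover, $0<\eps\le\eps_o$, where $\eps_o\le\frac1{16}$ is a small constant with $\eps_o^{|q-1|}\le\frac14$, and $\sigma\in(0,1)$ is a small constant.

\begin{proposition}\label{prop:incr}
Let $E$ be admissible and $u\ge m$ a supersolution in $Q_{R\eps^{-N}}$, where $m\in[-\eps,-\eps/2]$, and let $u\ge1$ on $E$. If
\[
e^{CR^2}\eps^{-1}\Big(\inf_{Q_{\eps^N}}u-m\Big)<I\le c,
\]
then $\pcap(E\cap Z_R)\le C(\eps^\sigma+I^\sigma)I$.
\end{proposition}

\begin{proof}
Let $\tilde u(x,t)=\eps^{-1}u(\rho x,\eps^{q-1}\rho^2t)$, where $\rho=\eps^{(1-q)/2}$ in case (A1) and $\rho=1$ otherwise. By the choice of $N$, Lemma~\ref{lem:harnack} with $J=[-1,-\frac18]$ shows that $\tilde u$ satisfies the integral hypothesis of Lemma~\ref{lem:flux}.

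In case (A1) we take $K=1/\eps$, so that $\rho^2=K^{q-1}\ge1$. Then $\phi(x/\rho,t)\ge1$ on $E\cap Z_R$. This dilation multiplies the four terms in \eqref{cap} by $\rho^n$, $\rho^{n-2}$, $\rho^{n+2}$ and $\rho^n$. Therefore
\[
\pcap(E\cap Z_R)\le C\rho^nK^{-q}I=C\eps^{\,q-n(q-1)/2}I,
\]
and the exponent is positive because $q<q_*$.

In cases (A2) and (A3), let $\Sigma$ be the projection of $E\cap Z_R$ to $\R^n$. For $t\in[-4,-1)$ we have $\eps^{q-1}t<-4$ if $q<1$, and $\eps^{q-1}t\ge-1$ if $q>1$. By monotonicity, $\tilde u\ge1/\eps$ on $\Sigma\times[-4,-1)$. We take $K=\min\{1/\eps,(c_o/I)^{2/(nq)}\}\ge16$. Slicing $\phi$ gives $\ecap(\Sigma)\le CI/K$, and \eqref{capcyl} concludes the proof.
\end{proof}

\begin{proposition}\label{prop:cross}
Let $E$ be admissible and $u$ a supersolution in $Q_{R/\eps}$, with $-\eps\le u\le1$ and $u=1$ on $E$. Then
\[
u\ge\eps\ \text{ in }Q_\eps\qquad\text{or}\qquad\gamma:=\pcap(E\cap Z_R)\le CR^{n+1}\eps^\sigma.
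\]
\end{proposition}

\begin{proof}
\emph{The degenerate case.} Let $h=4\eps$ and $\tau=\delta h^{q-1}(2R)^2$. Then $\tau\ge4$ if $\eps_o$ is small. If the first alternative fails, Lemma~\ref{lem:slice} shows that $u(\cdot,t)<h$ on a portion $\nu$ of $B:=B_{4R}$ for a.e.\ $t\in(-3\tau,-\tau)$.

Let $\max\{q,\frac12\}<\eta<1$, $v=(u+2h)^{(1-\eta)/2}$ and $\zeta=(4R-|x|)_+$. The weighted Poincar\'e inequality $\int_B|v-v_B|^2\le C(n)\int_B|\nabla v|^2\zeta^2$ of \cite{BS} gives, at these times,
\[
\int_Bv^2\le C\int_B|\nabla v|^2\zeta^2+CR^nh^{1-\eta}.
\]
We use \eqref{energy} with $k=1$, $f(s)=(s+2h)^{-\eta}$ and $F(s)=-\int_s^\infty f\,d\beta$. Since $\eta>q$, we have $|F(u)|\le C_\eta h^{q-\eta}$. Hence
\[
\fint_{-3\tau}^{-\tau}\!\int_B|\nabla v|^2\zeta^2\le C_\eta R^nh^{1-\eta}+C(1-\eta)^2\fint_{-3\tau}^{-\tau}\!\int_Bv^2.
\]
The constants $C$ do not depend on $\eta$, so we can absorb the last term by fixing $\eta$ close to $1$. We obtain a time $s<-4$ at which $\|v\zeta/R\|_{H^1}^2\le CR^n\eps^{1-\eta}$ and $v\zeta/R\ge1$ quasi-everywhere on $E_s\cap B_R$. Now (A2) and \eqref{capcyl} give $\gamma\le CR^n\eps^{1-\eta}$.

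\emph{The singular case.} Put $\alpha=\min\{\gamma,1\}/(2R)$. Since $\gamma\le CR^{n+1}\alpha$, it suffices to show that $\eps\le\alpha^{N_2}$, with a large constant $N_2$, implies the first alternative. Constants and powers of $R$ are bounded by powers of $1/\alpha$.

Fix $\eta\in(0,1)$ and set $\vartheta=\frac{1-\eta}{q-\eta}<1$. If $q<q_*$, we take $\eta$ so small that $n(1-\vartheta)<2$. Let $w=u+2\eps\in[\eps,2]$, $f(s)=(s+2\eps)^{-\eta}$ and $F(s)=\int_{-2\eps}^sf\,d\beta$, so that $F(u)\approx w^{q-\eta}$. Let
\[
\zeta_L=\min\{1,(2-|x|/L)_+\}^{1/(1-\vartheta)},\qquad Y_L(t)=\int F(u)\zeta_L^2.
\]
Since $|\nabla\zeta_L|\le CL^{-1}\zeta_L^\vartheta$, \eqref{energy} and H\"older's inequality give an estimate of Herrero--Pierre type \cite{HP}:
\begin{equation}\label{mass}
Y_L'\ge c\int|\nabla u|^2\zeta_L^2-CL^{n(1-\vartheta)-2}Y_L^\vartheta.
\end{equation}
Similarly, $\int_{B_{2R}}(w+w^2)\le C\int_{B_{2R}}w^{1-\eta}\le CR^nY_{2R}^\vartheta$. We claim that
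\begin{equation}\label{massclaim}
Y_L\ge\alpha^C\ \text{ a.e.\ on }(-\tfrac14,0)\qquad\text{for some }1\le L\le\alpha^{-C}.
\end{equation}

In case (A3), $u=1$ on $(E_{-1}\cap B_R)\times(-1,0)$. By \eqref{capcyl}, $\gamma\le C\int_{B_{2R}}(|\nabla u|^2+w^2)$ for a.e.\ $t\in(-1,0)$. So $Y_{2R}'\ge c\gamma-CR^nY_{2R}^\vartheta$ on $(-1,0)$, which implies \eqref{massclaim} with $L=2R$.

In case (A1), let $S$ be the essential supremum of $Y_{2R}$ over $(-9,-\frac14)$. Integrating \eqref{mass} gives $\iint_{\Zh_R}|\nabla u|^2\le CS+CR^nS^\vartheta$. Lemma~\ref{lem:cap} with $[m,k]=[-\eps,1]$ then yields $\gamma\le CR^n(S+S^{\vartheta/2})$, so that $S\ge\alpha^C$. For $L\ge4R$ we have $Y_L\ge Y_{2R}$ and $(Y_L^{1-\vartheta})'\ge-CL^{n(1-\vartheta)-2}$. Choosing $L$ as a large power of $1/\alpha$ proves \eqref{massclaim}.

Since $w\le2$, \eqref{massclaim} shows that, for large $N_2$, the function $u(2Lx,4L^2t)$ satisfies the hypotheses of Lemma~\ref{lem:exp} with a fixed power of $\alpha$ in place of $\alpha$. After enlarging $N_2$, that lemma gives $u\ge\eps$ in $Q_\eps$.
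\end{proof}

\section{Continuity up to the boundary}

To obtain a uniform modulus, we argue for a whole family of functions. Fix $M,r_o>0$, $k\in\R$, and numbers $\underline\gamma_j(R)\ge0$ that violate \eqref{thin} for every $C$. Let $\mathcal F$ be a nonempty family of supersolutions $u\ge-M$ in $Q_{r_o}$ with common constants $C_o,C_1$. Assume that for each $u\in\mathcal F$ there is a set $E$ such that
\[
u\ge k\ \text{ on }E\cap Q_{r_o},\qquad\pcap(E^j\cap Z_R)\ge\underline\gamma_j(R)\ \text{ for all }j,R.
\]
Define
\[
m(r):=\inf_{u\in\mathcal F}\inf_{Q_r}u,\qquad\ell:=\lim_{r\downarrow0}m(r).
\]
In the next two proofs, constants may depend on $\mathcal F$ and $k$, but not on $R$.

\subsection{The case away from zero}

\begin{lemma}\label{lem:away}
If $\ell<k$, then $\ell=0$ and $q\ne1$.
\end{lemma}

\begin{proof}
Otherwise there are $k'\in(\ell,k)$ and $r_1\le r_o$ such that $J=[m(r_1),k']$ is allowed in Lemma~\ref{lem:harnack}. If $16R2^{-j}\le r_1$, we apply Lemmas~\ref{lem:harnack} and~\ref{lem:cap} to $\min\{u,k'\}(2^{-j}x,4^{-j}t)$ and take the infimum over $\mathcal F$. This gives
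\[
\underline\gamma_j(R)\le e^{CR^2}\big(m(2^{-j-1})-m(16R2^{-j})\big).
\]
Since $m$ is monotone and bounded, the differences on the right sum to at most $C(1+\log R)$. There are at most $C+\log_2R$ other indices, and each contributes at most $CR^n$. Hence $\underline\gamma_j(R)$ satisfies \eqref{thin}, a contradiction.
\end{proof}

\subsection{The case near zero}

\begin{lemma}\label{lem:near}
If the sets $E$ are admissible in $Q_{r_o}$, then $\ell\ge k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:away} we only have to exclude $\ell=0<k$ for $q\ne1$. Replacing $u$ by $\min\{u/k,1\}$, we may assume $u\le k=1$.

Fix $R$. For $l\ge l_o$, where $2^{-l_o}\le\eps_o$, put $\eps_l=2^{-l}$ and $\rho_{l,j}=R\eps_l^{-N}2^{-j}$. Let $J_l$ be the first $j\ge1$ such that $\rho_{l,j}\le r_o$ and $m(\rho_{l,j})\ge-\eps_l$. The sequence $J_l$ is nondecreasing and unbounded, and $J_{l_o}\le C+\log_2R$.

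Let $j\ge J_l$. Since $m(\eps_l2^{-j})\le0$, there is $u\in\mathcal F$ such that the first alternative in Proposition~\ref{prop:cross} fails for $u(2^{-j}x,4^{-j}t)$. Therefore
\begin{equation}\label{single}
\underline\gamma_j(R)\le CR^{n+1}\eps_l^\sigma.
\end{equation}

Now let $J_l\le j<J_{l+1}-N$. Then $\rho_{l,j}=\rho_{l+1,j+N}$, and so $-\eps_l\le m(\rho_{l,j})<-\eps_l/2$. With the constant of Proposition~\ref{prop:incr}, set
\[
I_j:=e^{CR^2}\eps_l^{-1}\big(m(\eps_l^N2^{-j})-m(\rho_{l,j})\big).
\]
All these values of $m$ lie in $[-\eps_l,0]$. By telescoping, the sum of $I_j$ over the indices in question is at most $e^{CR^2}(2Nl+1+\log_2R)$.

If $I_j<c\,\eps_l^{\sigma/2}$, we apply Proposition~\ref{prop:incr} to functions that nearly attain $m(\eps_l^N2^{-j})$. Otherwise we use \eqref{single}. In both cases,
\[
\underline\gamma_j(R)\le CR^{n+1}\eps_l^{\sigma^2/2}I_j.
\]
For the at most $N$ remaining indices in $[J_l,J_{l+1})$ we use \eqref{single}. Altogether,
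\[
\sum_j\underline\gamma_j(R)\le CR^nJ_{l_o}+e^{CR^2}\sum_{l\ge l_o}l\,2^{-l\sigma^2/2}\le e^{C'R^2},
\]
which is a contradiction.
\end{proof}

\subsection{The modulus of continuity}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency and modulus]
Given $\eta\in(0,1)$, choose $r\le r_o$ with $\omega_o(r)<\eta$, and $k\in\eta\mathbb Z$ with $g(z_o)-2\eta\le k<g(z_o)-\eta$. The extension of $\min\{u,k\}$ is a supersolution in $Q_r$. It is bounded below by $-M-2$ and equals $k$ on the admissible set $E$.

We apply Lemma~\ref{lem:near} to the family of all such supersolutions, for each of the finitely many possible $k$. We obtain $u\ge g(z_o)-3\eta$ in $D\cap Q_{r'}$, where $r'$ depends only on $\eta$ and the listed data. The upper bound follows in the same way from $-\max\{u,k\}$ with $g(z_o)+\eta<k\le g(z_o)+2\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{lem:cyl}, the preceding proof applies with $E=\{t<0\}$ at initial and corner points, and with $E=(\R^n\setminus\Omega)\times\R$ at lateral points. Both sets are thick and admissible for every $q$.
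\end{proof}

\begin{remark}\label{rem:MS}
Suppose, as in \cite{MS}, that $|B_\rho(x_o)\setminus\Omega|\ge\alpha_*|B_\rho|$ for all $x_o\in\partial\Omega$ and $\rho\le\rho_o$. Then $\gamma_j(1)\ge c\alpha_*$ whenever $2^{-j}\le\rho_o$. For continuous $\psi\le g$, the function $\omega_o$ is determined by the moduli of the obstacle and the data. For compatible data we can take $r_o=1$ at every point, and otherwise $r_o$ is given by the distance to the corners. This recovers the three estimates of \cite[Theorem 1.1]{MS}.
\end{remark}

\begin{remark}
If $g(z_o)=0$, the supersolutions above are only considered at negative levels $k$, so Lemma~\ref{lem:away} suffices. Hence zero boundary values are attained at every point where the complement is thick, for all $q$ and $D$.
\end{remark}

\subsection{Irregular obstacles in the interior}

\begin{proof}[Proof of Theorem~\ref{thm:int}, sufficiency]
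Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $u$ at the origin. For $k<\bar\psi$, the set $\{\psi>k\}$ contains near the origin a thick admissible set, namely a superlevel set of $\psi$ or of its monotone part. Lemma~\ref{lem:near} gives $\ell_-\ge\bar\psi$.

Suppose that $\ell_-<\ell_+$, and choose $\ell_-<k<k'<\ell_+$ with $0\notin[k,k']$. Both $u$ and $v:=-\max\{u,k\}$ are supersolutions near the origin. Assume first that $\ell_-\ne0$. Lemma~\ref{lem:harnack}, with a truncation level slightly above $\ell_-$, shows that $|\{u>k\}^j\cap Z_R|\to0$ as $j\to\infty$, for every $R$. Hence
\[
|\{u>k\}\cap(B_r\times(-r^2,0))|=o(r^{n+2}).
\]
For small $\eta$ and $r$, Lemma~\ref{lem:DG} applies to $v$ in $B_r\times((\eta-1)r^2,\eta r^2)$. It gives $u\le k'$ near the origin, a contradiction. If $\ell_-=0$, then $\ell_+\ne0$. Exchanging the roles of $u$ and $v$, we obtain $u\ge k$ near the origin, again a contradiction.
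\end{proof}

\section{Necessity of the thickness condition}

Let $\Gamma_\kappa$ be the fundamental solution of $\partial_t-\kappa\Delta$. We use two classical facts. By Aronson's estimate \cite{Ar}, if $d(x,t)$ lies between two positive constants, then the fundamental solution of $\partial_t-\kappa\Div(d\nabla\cdot)$ is at most $\Lambda\Gamma_{\Lambda\kappa}$, where $\Lambda$ depends only on $n$ and these constants. Further, the value of a supercaloric function at a point dominates its means over the heat balls with that vertex. These means are taken with respect to absolutely continuous probability measures \cite{Wa}.

\begin{proposition}\label{prop:nec}
Let $E$ be thin at the origin, $a<b$, $0\notin[a,b]$ and $\eta>0$. Let $\chi\colon\R^{n+1}\to[a,b]$ equal $a$ outside $E$. Then there are $\kappa,r>0$ and a supersolution $u\colon\R^{n+1}\to[a,b]$ for $\A=\kappa\xi$ such that
\begin{enumerate}
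\item $u\ge\chi$ in $Q_r$;
\item $\max\{u,k\}$ is a subsolution in every open set $V$ with $\sup_V\chi<k$;
\item $\liminf_{z\to0}u\le a+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=2^{-j_o}$. For integers $j\ge j_o$ and $R\ge1$ choose a triple $(\phi,G,\lambda)$ for $E^j\cap Z_R$ whose cost in \eqref{cap} is at most $\tilde\gamma_{j,R}:=\gamma_j(R)+2^{-j}$. Define $A_{j,R}$ and $A$ by
\[
(A_{j,R})^j=\{\phi>\tfrac12,\ R-2<|x|<R,\ -4<t<-1\},\qquad A=\{t>0\}\cup\bigcup_{j,R}A_{j,R}.
\]
Almost every slice of $A$ is quasi-open, and $E\cap Q_r\subset A$ up to a negligible set.

Redefine $\chi=a$ outside $Q_r$. Choose continuous functions $\chi_i\colon\R^{n+1}\to[a,b]$, equal to $a$ outside $Q_{2r}$, which decrease to the upper semicontinuous envelope of $\chi$, taken up to negligible sets. For $L\in\mathbb N$ let $u_{i,L}$ solve
\[
\partial_t\beta(u)-\kappa\Delta u=f:=L\mathbf 1_A(\chi_i-u)_+,\qquad u=a\ \text{ for }t\le-4r^2.
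\]
The equation is uniformly parabolic on $[a,b]$. By the standard theory, the solution is continuous, takes values in $[a,b]$, increases with $L$ and decreases with $i$. Set $u_i=\lim_Lu_{i,L}$ and $u=\lim_iu_i$.

By \eqref{energy} the gradients are bounded in $L^2_{\rm loc}$, so $u$ is a supersolution. On a compact subset of $V$ we have $\chi_i<k$ for large $i$. There $\max\{u_{i,L},k\}$ is a subsolution, and (2) follows in the limit. The functions $f$ are bounded in $L^1_{\rm loc}$, so $u_i\ge\chi_i$ a.e.\ on $A$. As the slices are quasi-open, this holds up to a negligible set. Thus $u_i\ge\chi$, and (1) follows from Mazur's lemma.

To prove (3), note that $p=\beta(u_{i,L})-\beta(a)$ solves $\partial_tp-\kappa\Div(d\nabla p)=f$ with $d=1/\beta'(u_{i,L})$. Fix $j,R$ and pass to the dilated variables. Let $\tilde p$ be the potential of $\tilde f=f\mathbf 1_{A_{j,R}}$ for this linear operator. Then $0\le\tilde p\le\beta(b)-\beta(a)$, and hence $\|\nabla\tilde p\|_2^2\le C\|\tilde f\|_1$. Here and below, $C$ depends also on $\kappa,a,b$. Testing with mollifications of $\phi$, we find
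\[
\tfrac12\|\tilde f\|_1\le\iint\tilde f\phi=\iint(G+\kappa d\nabla\phi)\cdot\nabla\tilde p-\int\tilde p\,d\lambda\le C(\tilde\gamma_{j,R}\|\tilde f\|_1)^{1/2}+C\tilde\gamma_{j,R}.
\]
In the original variables this gives $\iint_{A_{j,R}}f\le C2^{-jn}\tilde\gamma_{j,R}$. Consequently $p\le P:=\Lambda\Gamma_{\Lambda\kappa}*f$, and
\[
P(0)\le C\sum_{j\ge j_o}\sum_{R\ge1}\tilde\gamma_{j,R}\exp\Big(-\frac{(R-2)_+^2}{16\Lambda\kappa}\Big).
\]
By \eqref{thin} we can fix $\kappa$ so small that this series converges. Its value is then arbitrarily small for large $j_o$. It bounds the means of $p$ over all heat balls with vertex at the origin, uniformly in $i$ and $L$. The bound passes to $\beta(u)-\beta(a)$, which proves (3).
\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{thm:main} and~\ref{thm:int}]
If $E=\R^{n+1}\setminus D$ is thin, take $a=1$, $b=2$, $\chi=1+\mathbf 1_E$ and $\eta=\frac12$. Letting $k\downarrow1$ in (2) shows that $u$ solves the equation in $D$. Hence $u$ is a solution in $Q_r$ with $g\equiv2$ and no obstacle, and it does not attain $g$ at the origin. If $q\ne1$, then $\kappa^{1/(1-q)}u$ solves the prototype equation. Thus (a) and (c) fail. Since (a) implies (c), Theorem~\ref{thm:main} is proved.

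If $\bar\psi\ne0$ and \eqref{mosco} fails, choose $a<\bar\psi<b$ such that $0\notin[a,b]$ and $E=\{\psi>a\}$ is thin. Take $\chi=\max\{a,\min\{\psi,b\}\}$ and $\eta<\bar\psi-a$. Then $u$ is a solution near the origin with $\liminf u<\bar\psi\le\limsup u$.
\end{proof}

\section{Optimality of the ranges}

In this section we prove Theorem~\ref{thm:sharp}. We write $E_i=\R^{n+1}\setminus D_i$.

\subsection{The set $D_1$ for $q<1$ and $q>q_*$}
Let $p=\frac2{1-q}$. In both cases $p+n-2>0$, and we define $b>0$ by $b^{q-1}=\frac2q(p+n-2)$. Differentiation shows that
\[
u(x,t)=b\big(|x|/\sqrt{-t}\big)^p,\qquad t<0,
\]
solves the prototype equation wherever it is finite. These separable solutions are classical, see \cite{Va}.

If $q<1$, let $D_1=\{|x|^2<-t\}$. If $q>q_*$, let $D_1=\{|x|^2>-t\}$ and put $u=0$ for $t\ge0$. Redefine $u=b$ on $E_1$. For $t<0$ this amounts to truncating at $b$, so $u$ is a supersolution there. By \eqref{energy} its gradient is locally square integrable up to $t=0$, and $t\mapsto u(\cdot,t)$ is continuous in $L^1_{\rm loc}$. Hence $u$ is a supersolution in $\R^{n+1}$, and a solution to the obstacle free problem with $g\equiv b$. Its lower limit at the origin is $0$, so the origin is irregular. The set $E_1$ is thick, because $\gamma_j(3)$ is positive and independent of $j$.

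\subsection{The set $D_1$ for $q=q_*$}
Here $n\ge3$ and $q-1=\frac2{n-2}$. We construct a sign-changing solution near the origin. For small $r=|x|$ let
\[
L(r)=\log\tfrac1r,\qquad\psi(r)=-\frac1{L(r)},\qquad P(r)=-r^{n-1}\psi'(r)=\frac{r^{n-2}}{L(r)^2}.
\]
The obstacle $\psi$ is continuous, and it is superharmonic since $P$ increases. For $r\le\rho$ consider the harmonic function
\[
h_\rho(r)=\psi(\rho)+\frac{P(\rho)}{n-2}\big(r^{2-n}-\rho^{2-n}\big).
\]
It is tangent to $\psi$ at $r=\rho$ and lies above $\psi$. Moreover,
\[
0\le\partial_\rho h_\rho(r)=\frac{P'(\rho)}{n-2}\big(r^{2-n}-\rho^{2-n}\big)\le C\frac{P(\rho)}\rho r^{2-n}.
\]
We abbreviate $L=L(\rho)$ and $P=P(\rho)$. The radius $r_*$ with $h_\rho(r_*)=1$ increases with $\rho$ and satisfies $r_*\approx\rho L^{1-q}$.

For a large constant $\Lambda$ define $\rho(t)$ by $-t=\Lambda\rho^2L^{1-q}$. Then $0\le-\rho'/\rho\le1/(2|t|)$. Let $E_1$ be the closure of $\{t<0,\ |x|\le r_*\}$, and set
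\[
u=\begin{cases}1&\text{on }E_1,\\ h_{\rho(t)}(|x|)&\text{if }t<0\text{ and }r_*<|x|<\rho(t),\\ \psi&\text{elsewhere.}\end{cases}
\]
In the middle region, $\partial_tu\le0$ and $|u|^{q-1}\le C(r_*/r)^2+CL^{1-q}$. Therefore
\[
J(r,t):=\int_r^\rho s^{n-1}|\partial_t\beta(u)|\,ds\le\frac{CP}{|t|}\Big(r_*^2\log\frac\rho{r_*}+\rho^2L^{1-q}\Big)\le\frac{CP}\Lambda\le\frac P2.
\]
Put $a=1-J/P\in[\frac12,1]$ in the middle region and $a=1$ elsewhere, and let $\A=a(x,t)\xi$.

In the middle region the radial flux is $-ar^{n-1}\partial_ru=P-J$. Its $r$-derivative is $-r^{n-1}\partial_t\beta(u)$, so $u$ solves the equation there. The flux is continuous at $r=\rho$ and jumps upwards at $r=r_*$. Further, $\int|\nabla u|^2dx$ is bounded, and $u(\cdot,t)\to\psi$ in $L^1$ as $t\uparrow0$. Hence $u$ is a supersolution near the origin. It is continuous in $D_1$ and solves the equation in $D_1\cap\{u>\psi\}$. So it is a solution with obstacle $\psi$ and $g\equiv1$, and its lower limit at the origin is $0$.

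The set $D_1$ is expanding. Finally, $(r_*/\sqrt{|t|})^{n-2}\approx1/L\approx1/\log\frac1{|t|}$. By \eqref{capcyl} this gives $\gamma_j(1)\ge c/j$ for large $j$, and so $E_1$ is thick.

\subsection{The set $D_2$}
For $i\in\mathbb N$ we use Proposition~\ref{prop:cross} with $C_o=1/i$, $C_1=i$ and $R=1$. Given a closed ball $\Sigma_i\subset B_1\setminus B_{1/2}$, its second alternative is false for $E=\Sigma_i\times\R$ and
\[
\eps=\eps_i:=c_i\ecap(\Sigma_i)^{1/\sigma_i},
\]
where $c_i,\sigma_i>0$ do not depend on $\Sigma_i$. We take $\Sigma_i$ so small that $\ecap(\Sigma_i)\log(1/\eps_i)\le2^{-i}$.

Let $\mathcal F_i$ be the family of all supersolutions $v\ge-i$ in $Q_{1/i}$, with these structure constants, such that $v\ge0$ on $E_1$. By Lemma~\ref{lem:away} with $k=0$, there is $j_i$ such that $2^{-j_i}/\eps_i\le1/i$ and
\[
v\ge-\eps_i\quad\text{in }Q_{2^{-j_i}/\eps_i}\qquad\text{for all }v\in\mathcal F_i.
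\]
Let $T_i=4^{-j_i}\eps_i^{-2}$ if $q<1$, and $T_i=\infty$ if $q\ge q_*$. Define $E_2$ as the closure of
\[
\bigcup_i\,(2^{-j_i}\Sigma_i)\times(-T_i,\infty).
\]
Taking the closure adds only a negligible set. The set $D_2$ is shrinking if $q<1$ and cylindrical if $q\ge q_*$, and the origin lies on $\partial D_2$ and on $\partial(D_1\cap D_2)$.

The $i$-th piece contributes to $\gamma_j(R)$ only if $2^{j-j_i}\le2R$. If $q<1$, we also need $2^{j-j_i}\ge\eps_i$, while $q\ge q_*$ forces $n\ge3$. Thus \eqref{capcyl} and the subadditivity of $\ecap$ give
\[
\sum_j\gamma_j(R)\le C\sum_i\ecap(\Sigma_i)\big(R^n+\log(1/\eps_i)\big)\le CR^n.
\]
So $E_2$ is thin, and by Section 5 the origin is irregular for $D_2$.

It remains to prove regularity for $D_1\cap D_2$. As in Section 4.3, it suffices to show that a supersolution $v$ with $v\ge k$ on $E_1\cup E_2$ near the origin has lower limit $\ell\ge k$. Since $E_1$ is thick, Lemma~\ref{lem:away} leaves only the possibility $\ell=0<k$. In that case $\min\{v/k,1\}\in\mathcal F_i$ for some large $i$. Proposition~\ref{prop:cross} at the scale $2^{-j_i}$ then gives $v\ge k\eps_i$ near the origin, which contradicts $\ell=0$. This proves Theorem~\ref{thm:sharp}.\qed

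\end{document}
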